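\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable inflation and its spectrum in a corrected R\'{e}nyi cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\'{e}nyi cosmology yields inflation only as a de Sitter phase without an exit. With a short-distance correction to the entropy, one set of constant parameters gives inflation driven by a fluid of non-negative pressure, a graceful exit, and the current acceleration. We construct an action for these Friedmann equations whose linear perturbations have no ghost, no short-wavelength instability and no additional mode at any epoch. During inflation, the density and the sound speed of the fluid cancel from the quadratic action. Its vacuum fluctuations then acquire a red spectrum, which we obtain in closed form, with tensor tilt $n_T=n_s-1$. One example gives $n_s\simeq0.966$ and $r\simeq0.02$. Another fits the observed amplitude and tilt at sub-Planckian density. The results hold for irrotational perfect fluids in a theory with a preferred foliation.
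\end{abstract}

\maketitle

\section{Introduction}

The Friedmann equations follow from the Clausius relation on the apparent horizon \cite{jac,caikim}, so that each proposal for the horizon entropy defines a cosmology. One proposal, motivated by non-extensive statistics, is the R\'{e}nyi entropy \cite{biro,prd}
\begin{equation}\label{renyi}
S_R=\frac{1}{\delta}\ln\Big(1+\frac{\delta A}{4}\Big),
\end{equation}
where $A=4\pi/H^2$ is the horizon area of a flat FRW universe.

Moradpour, Ziaie, Bezerra and Ghaffari \cite{src} used Eq.~(\ref{renyi}) to model both accelerated eras without dark energy or an inflaton. Their model needs different values of $\delta$ in the two eras, and they found its effective fluid to be classically unstable. Its inflation is an exact de Sitter vacuum, which never ends and for which no spectrum was computed.

Later work has addressed parts of these problems. A four-parameter entropy unifies the two eras, with an exit obtained by making one parameter depend on time \cite{nop,odp}. Nojiri and Odintsov \cite{no26} have reconstructed entropic inflation compatible with the ACT data. They adopt slow-roll formulas for $n_s$ and $r$ as a working hypothesis, and leave open the origin of the scalar perturbation when there is no inflaton. In Ref.~\cite{cgk}, spectra are derived from entropy-corrected field equations, but an inflaton is required, and the normalization has to be prescribed because no action is known.

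The closest background mechanism is geometric inflation \cite{geo}, in which radiation drives acceleration through a steep Friedmann function $F(H)\propto\rho$. We borrow that idea. Its cubic realization has an anisotropic instability \cite{pds}, and a scalar-tensor realization is strongly coupled and unstable \cite{tsu}. It also needs extremely large initial densities \cite{evv}.

In this paper we give an inflaton-free entropic cosmology with constant parameters in which linear stability and the primordial spectra are derived from an action. The main new result is the mechanism that lets the fluid generate a nearly scale-invariant spectrum although its density changes by many orders of magnitude. The analysis occupies the second section, and the third discusses its limits. We use Planck units, $G=\hbar=c=k_B=1$. A dot denotes $d/dt$, and a prime the derivative of a function with respect to its argument.

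\section{Acceleration in the corrected R\'{e}nyi cosmology}

Let $S(A)$ be a smooth entropy, and regard $s=4\,dS/dA>0$ as a function of $H$. At temperature $H/2\pi$, the Clausius relation is $H\dot S/2\pi=A(\rho+p)$. Together with $\dot\rho+3H(\rho+p)=0$, it gives
\begin{equation}\label{fried}
s\dot H=-4\pi(\rho+p),\quad F(H)=\frac{8\pi}{3}\rho,\quad F'=2Hs.
\end{equation}
Matter will consist of perfect fluids with $p=w\rho$ and $0\le w\le1$. For one such fluid,
\begin{equation}\label{eps}
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{\gamma F}{H^2s},\qquad \gamma=\frac32(1+w).
\end{equation}

Consider first Eq.~(\ref{renyi}) alone, for which $s=H^2/(H^2+\pi\delta)$. Choose any integration constant that allows a final de Sitter state, $F(H_\Lambda)=0$ with $H_\Lambda>0$. The expansion accelerates when $Q=\gamma F-H^2s$ is negative, and
\begin{equation}
\frac{dQ}{d(H^2)}=s(\gamma-2+s).
\end{equation}
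For $\delta\le0$ this is positive, since $s\ge1$. For $\delta>0$ the function $s$ increases with $H$, so the derivative changes sign at most once, from negative to positive. As $Q(H_\Lambda)<0$, acceleration occurs on a single interval starting at $H_\Lambda$. But $H$ decreases with time. Hence, for every $\delta$, acceleration never ends once it has begun, and the entropy must be corrected.

We take $S=S_R+S_U$, with $dS_U/dA=U'(H)/8H$. Setting the integration constant to zero as in Ref.~\cite{src}, we have
\begin{equation}\label{F}
F(H)=H^2-\pi\delta\ln(H^2+\pi\delta)+U(H).
\end{equation}
Two corrections will be studied,
\begin{align}
\text{I:}\quad&U=M^2(H/M)^{2m},\qquad m>3,\label{UI}\\
\text{II:}\quad&U=4M^2\sinh^2(H/2M)-H^2,\label{UII}
\end{align}
where $\sqrt{|\delta|}\ll M\ll1$. With $A_M=4\pi/M^2$, their entropies are
\begin{align}
S_U^{\rm I}&=-\frac{mA_M}{4(m-2)}\Big(\frac{A_M}{A}\Big)^{m-2},\\
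S_U^{\rm II}&=\frac{A_M}{4}\Big[\frac16\ln\frac{A}{A_M}-\sum_{j\ge1}\frac{(A_M/A)^j}{j\,(2j+3)!}\Big].
\end{align}
The first is a power-law correction (compare Ref.~\cite{das}). The second is a logarithm followed by inverse powers of the area.

\subsection*{Action and perturbations}

Equations~(\ref{fried}) do not determine the perturbations, so a theory has to be specified. Let $N$, $N^i$ and $h_{ij}$ be the lapse, shift and spatial metric. Let $K$ and $\sigma_{ij}$ be the trace and traceless part of the extrinsic curvature, and $\mathcal R$ the spatial Ricci scalar. We propose
\begin{align}\label{action}
I=I_m+\frac{1}{16\pi}\int dt\,d^3x\,N\sqrt h\,\big[&\sigma_{ij}\sigma^{ij}+\mathcal R-\beta(\chi)\mathcal R^2\nonumber\\
&-4B(\chi)K+6F(\chi)\big].
\end{align}
Here $\chi(t)$ is a spatially constant auxiliary variable, and
\begin{equation}\label{beta}
B'(\chi)=s(\chi),\qquad
\beta(\chi)=\frac{1}{384\kappa^2\chi^2}\,\frac{U(\chi)}{\chi^2+U(\chi)},
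\end{equation}
with a dimensionless constant $\kappa>0$. Thus $\beta$ involves no scale other than $\chi$ when $U$ dominates, and it vanishes when the entropy is uncorrected.

The condition $\partial_i\chi=0$ can be imposed locally with a multiplier. For $\beta=0$, Eq.~(\ref{action}) is then the VCDM theory \cite{vcdm}, with field $\phi=-3B$ and potential $V=3(B^2-F)$. That theory, like the related cuscuton \cite{cusc}, is known to produce modified Friedmann equations without a new degree of freedom. The $\mathcal R^2$ term is of the kind used in Ho\v{r}ava gravity \cite{hor}, and it will be essential.

On a flat FRW metric,
\begin{equation}
16\pi L=-12Ba^2\dot a+Na^3(6F-16\pi\rho).
\end{equation}
Varying $\chi$ gives $s(\chi-H)=0$, so $\chi=H$. Varying $N$ and $a$, and then setting $N=1$, gives
\begin{equation}\label{bg}
F=\frac{8\pi}{3}\rho,\qquad \dot B=-\mu,\qquad \mu\equiv4\pi(\rho+p).
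\end{equation}
These are exactly Eqs.~(\ref{fried}), for any entropy with $s>0$.

Each irrotational fluid has the Hamiltonian action \cite{brown}
\begin{align}\label{fluid}
I_m&=\int dt\,d^3x\,\big\{\theta[\dot J-\partial_i(N^iJ)]-N\sqrt h\,E\big\},\\
E&=\rho(n)+\frac{n^2h^{ij}\partial_i\theta\,\partial_j\theta}{2(\rho+p)}+O\big((\partial_i\theta)^4\big),\nonumber
\end{align}
where $n=J/\sqrt h$ and $n\rho'(n)=\rho+p$. Marking background values by a bar, we have $\dot{\bar J}=0$ and $\dot{\bar\theta}=-(\bar\rho+\bar p)/\bar n$.

For a scalar mode of comoving wavenumber $k\neq0$, write $q=k/a$. The variable $\chi$ has no such mode. We fix the spatial coordinates by $h_{ij}=a^2e^{2\zeta}\delta_{ij}$, and put
\begin{align}
&N=1+\alpha,\qquad Y=\partial_iN^i,\qquad J=\bar J(1+3\psi),\nonumber\\
&n=\bar n(1+\Delta),\qquad \theta=\bar\theta+(\bar\rho+\bar p)u/\bar n.
\end{align}
To first order $\psi=\zeta+\Delta/3$, so $\psi$ is the curvature perturbation on slices of uniform density.

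The expansion to second order has three ingredients. First, since $\chi$ depends only on time, the term $-4N\sqrt h\,BK$ integrates by parts to $4\dot B\sqrt h$. Likewise $\bar\theta\dot J$ becomes $(\bar\rho+\bar p)\sqrt h(1+\Delta)$. By Eq.~(\ref{bg}), these combine with the $F$ and $\rho(n)$ terms at $N=1$ into
\begin{equation}
\sqrt h\,\big[\bar\rho+(\bar\rho+\bar p)\Delta-\rho(n)\big]\simeq-\frac{a^3}{2}(\bar\rho+\bar p)\,w\Delta^2
\end{equation}
for each fluid. Second, $\mathcal R=4q^2\zeta$ at first order. At second order, up to total derivatives, $\sqrt h\,\mathcal R=2a^3q^2\zeta^2$ and $\sigma_{ij}\sigma^{ij}=2Y^2/3$. Third, $\alpha$ multiplies the first-order part of $\mathcal R/16\pi-\sum E$.

Label the fluids by $I$, put $\mu_I=4\pi(\bar\rho_I+\bar p_I)$, and define the average $\langle f\rangle=\sum_I\mu_If_I/\mu$. Adding the terms containing $u_I$, we obtain
\begin{align}\label{L2}
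\frac{8\pi L_2}{a^3}={}&\frac{Y^2}{3}+(1-8\beta q^2)q^2\zeta^2+2\alpha\big(q^2\zeta-\mu\langle\Delta\rangle\big)\nonumber\\
&+\mu\big\langle2u(3\dot\psi-Y)-q^2u^2-w\Delta^2\big\rangle .
\end{align}
The equations for $\alpha$ and $Y$ give
\begin{equation}\label{Z}
\zeta=Z\langle\psi\rangle,\qquad Y=3\mu\langle u\rangle,\qquad Z\equiv\frac{3\mu}{q^2+3\mu}.
\end{equation}
The terms in $u_I$ are now $6\mu\langle u\dot\psi\rangle-\mu q^2\langle u^2\rangle-3\mu^2\langle u\rangle^2$. They are stationary at
\begin{equation}
\langle u\rangle=\frac{3\langle\dot\psi\rangle}{q^2+3\mu},\qquad
u_I-\langle u\rangle=\frac{3(\dot\psi_I-\langle\dot\psi\rangle)}{q^2}.
\end{equation}
Substitution gives a Lagrangian valid at all wavelengths,
\begin{align}\label{red}
\frac{8\pi L_2}{a^3}={}&3Z\langle\dot\psi\rangle^2+\frac{9\mu}{q^2}\big(\langle\dot\psi^2\rangle-\langle\dot\psi\rangle^2\big)\nonumber\\
&-\mu\langle w\Delta^2\rangle+(1-8\beta q^2)q^2Z^2\langle\psi\rangle^2,
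\end{align}
where $\Delta_I=3(\psi_I-Z\langle\psi\rangle)$.

There is one scalar mode for each fluid and no other. The kinetic form is positive definite, so there is no ghost. It is at least $3Z\langle\dot\psi\rangle^2$, and only the last term of Eq.~(\ref{red}) can make the potential energy negative. The Rayleigh quotient therefore bounds every instantaneous eigenfrequency by
\begin{equation}\label{bound}
-\omega^2\le\frac{Zq^2}{3}\max(0,1-8\beta q^2)\le\min\Big(\mu,\frac{1}{96\beta}\Big).
\end{equation}
The bound is independent of $q$, which excludes a gradient instability at short wavelengths. What remains is Jeans growth, whose rate we compare with $H$ below.

For tensor modes, $h_{ij}=a^2(e^{t})_{ij}$ with $t_{ij}$ transverse and traceless. Then $\sqrt h$ is unperturbed and $\mathcal R^2$ is of fourth order, so that
\begin{equation}\label{tensor}
L_T=\frac{a^3}{64\pi}\big(\dot t_{ij}\dot t_{ij}-q^2t_{ij}t_{ij}\big),
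\end{equation}
as in general relativity. In particular, homogeneous shear decays as $a^{-3}$. A transverse shift enters only through $\sigma_{ij}\sigma^{ij}$ and vanishes by its own equation, so there are no vector modes.

\subsection*{The present cosmos}

For $H\ll M$ the correction $U$ is negligible, and we recover the effective fluid of Refs.~\cite{prd,src},
\begin{equation}
\rho_e=\frac{3\delta}{8}\ln(H^2+\pi\delta),\qquad
\rho_e+p_e=\frac{\pi\delta}{H^2}(\rho+p).
\end{equation}
In Planck units the logarithm is negative, so we take $\delta<0$. (The positive values in Ref.~\cite{src} go with the numerical value $H_0=67$. Changing the unit inside the logarithm shifts the integration constant.) The function $F$ then increases from $-\infty$ to $+\infty$ on $H^2>\pi|\delta|$. It has a unique zero $H_\Lambda$, and every expanding solution tends to this de Sitter state.

With $H_0=1.18\times10^{-61}$ and $\Omega_e=0.69$ we find
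\begin{equation}\label{delta}
\delta\simeq-1.1\times10^{-125},\qquad \frac{p_e}{\rho_e}\Big|_{\rm today}\simeq-1.001 .
\end{equation}
This value of $\delta$ is kept at all times.

The instability reported in Ref.~\cite{src} was inferred from the sign of $\dot p_e/\dot\rho_e$. That ratio does not occur in Eq.~(\ref{red}), because the effective fluid has no mode of its own. This is true for either sign of $\delta$ and any integration constant. For dust with $\mu\ll q^2\ll1/\beta$, Eq.~(\ref{red}) gives the usual growth law $\ddot\Delta+2H\dot\Delta=4\pi\rho\Delta$.

We can also evaluate Eq.~(\ref{bound}) over the whole history. If $U\le H^2$, then $H\le3M$ and $\rho_e>0$, so $\mu\le3F\le6H^2$. If $U\ge H^2$, then $1/96\beta\le8\kappa^2H^2$. Thus, at all times and wavelengths,
\begin{equation}\label{bound2}
-\omega^2\le\max(6,8\kappa^2)\,H^2 .
\end{equation}
The Jeans rate stays within a fixed multiple of $H$, even when $\rho/H^2$ is arbitrarily large.

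\subsection*{Inflation without an inflaton}

Let one fluid fill the early universe. The logarithm in Eq.~(\ref{F}) is then negligible, and Eq.~(\ref{eps}) becomes
\begin{equation}\label{epsI}
\epsilon_{\rm I}=\gamma\,\frac{1+(H/M)^{2m-2}}{1+m(H/M)^{2m-2}},\qquad
\epsilon_{\rm II}=\gamma\,\frac{\tanh y}{y},
\end{equation}
with $y=H/2M$. As $H$ falls, both rise monotonically to $\gamma>1$. Their initial values are
\begin{equation}
\epsilon_0=\gamma/m<1\quad\text{(I)},\qquad \epsilon_0=0\quad\text{(II)}.
\end{equation}
Every expanding solution therefore inflates for an unlimited number of e-folds in the past. It stops inflating at $H\sim M$ and joins the standard decelerated expansion.

For one fluid $\Delta=q^2Z\psi/\mu$, and Eq.~(\ref{red}) reduces to
\begin{align}
L_2&=\frac{3a^3Z}{8\pi}\big(\dot\psi^2-\omega^2\psi^2\big),\label{one}\\
\omega^2&=\frac{Zq^2}{3}\Big[\Big(8\beta+\frac w\mu\Big)q^2-1\Big].\label{omega}
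\end{align}
As a check, take $w=\beta=0$ and $F=H^2$. The equation of motion then has the solution $\psi\propto1+2q^2/(15H^2)$, which is the growing mode of general relativity.

Let a subscript $k$ refer to the time when $q=H$, and put $\xi=H_k^2/\mu_k$. Since $\mu=\gamma F$, the number $\xi$ is exponentially small in the number of e-folds that remain. Moreover, $q^2/\mu\propto a^{1+3w}$ decreases toward the past. Hence
\begin{equation}\label{small}
H^2\le q^2\le\xi\mu
\end{equation}
at \emph{all} earlier times. The quantities $1-Z$, $H^2/U$ and $w/(\beta\mu)$ are thus uniformly $O(\xi)$ there, and Eq.~(\ref{one}) becomes
\begin{equation}\label{univ}
L_2=\frac{3a^3}{8\pi}\Big[\dot\psi^2+\frac{q^2}{3}\psi^2-\frac{q^4}{144\kappa^2H^2}\psi^2\Big].
\end{equation}

This is our central result. The density and the sound speed have cancelled, and only $a$ and $H$ remain. The rapid dilution of the fluid therefore does not spoil scale invariance.

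Equation~(\ref{univ}) also shows why the $\mathcal R^2$ term is needed. Without it, $\omega^2\simeq-q^2/3$ throughout the past, in agreement with the high-density limit of the VCDM sound speed in Eqs.~(3.12)--(3.16) of Ref.~\cite{genesis}. Every mode would grow as $e^{k\tau/\sqrt3}$ over an infinite range of conformal time $\tau$. With the term, every mode oscillates adiabatically in the far past and has a vacuum state.

The form of Eq.~(\ref{univ}) is that of the scalar graviton of projectable Ho\v{r}ava gravity at $\lambda\to\infty$ \cite{gm}, and a quartic dispersion relation is familiar from ghost inflation \cite{ghost}. Here the mode is the sound wave of the fluid, and it becomes ordinary sound after inflation.

\subsection*{Primordial spectra}

We first solve Eq.~(\ref{univ}) with $\epsilon=\epsilon_0$, and then justify this replacement. Define
\begin{equation}
x=\frac{q}{(1-\epsilon_0)H},\quad
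\nu=\frac32+\frac{\epsilon_0}{1-\epsilon_0},\quad
\eta=\frac{\kappa}{1-\epsilon_0},
\end{equation}
so that $x=-k\tau$. The canonical variable $v=\sqrt{3/4\pi}\,a\psi$ obeys
\begin{equation}
\frac{d^2v}{dx^2}+\Big[\frac{x^2}{144\eta^2}-\frac13-\frac{\nu^2-1/4}{x^2}\Big]v=0.
\end{equation}
Equations of this type are known to have confluent hypergeometric solutions \cite{mp,bfmr}. With $z=x^2/24\eta$ and $v=x^{-1/2}W(z)$ we get the Coulomb equation
\begin{equation}
W''+\Big[1-\frac{2\eta}{z}-\frac{\ell(\ell+1)}{z^2}\Big]W=0,\quad \ell=\frac{\nu-1}{2}.
\end{equation}
Its outgoing solution $H^+_\ell(\eta,z)$ has unit modulus as $z\to\infty$, while for $z\to0$ \cite{dlmf}
\begin{equation}
|H_\ell^+|\simeq\frac{\Gamma(2\ell+1)\,e^{\pi\eta/2}}{|\Gamma(\ell+1+i\eta)|}\,(2z)^{-\ell}.
\end{equation}
The conformal frequency at large $x$ is $kx/12\eta$, so the normalized vacuum mode is
\begin{equation}\label{mode}
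v=\sqrt{\frac{6\eta}{kx}}\;H_\ell^+(\eta,z).
\end{equation}
For $x\to0$ it gives
\begin{equation}
|v|^2\simeq\frac{(12\eta)^\nu\,\Gamma(\nu)^2e^{\pi\eta}}{2k\,|\Gamma(\frac{\nu+1}{2}+i\eta)|^2}\,x^{1-2\nu}.
\end{equation}
The tensor mode is the usual $v_T=\sqrt{\pi x/4k}\,H^{(1)}_\nu(x)$, for which $|v_T|^2\simeq4^\nu\Gamma(\nu)^2x^{1-2\nu}/(4\pi k)$. The spectra are
\begin{equation}
\mathcal P_\psi=\frac{4\pi}{3}\frac{k^3|v|^2}{2\pi^2a^2},\qquad
\mathcal P_T=64\pi\frac{k^3|v_T|^2}{2\pi^2a^2}.
\end{equation}
The combination $q^2x^{1-2\nu}$ is constant and equals $(1-\epsilon_0)^{2\nu-1}H_k^2$. Therefore
\begin{align}
\mathcal P_T&=\frac{8}{\pi^2}\,4^\nu\,\Gamma(\nu)^2(1-\epsilon_0)^{2\nu-1}H_k^2,\label{PT}\\
r\equiv\frac{\mathcal P_T}{\mathcal P_\psi}&=\frac{24}{\pi}\,\frac{|\Gamma(\frac{\nu+1}{2}+i\eta)|^2}{(3\eta)^\nu\,e^{\pi\eta}}.\label{r}
\end{align}
For large $\eta$, Stirling's formula gives $r\simeq48\cdot3^{-\nu}e^{-2\pi\eta}$. The exponential is the finite Jeans amplification, which is the same for every mode.

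We now show that Eqs.~(\ref{PT}) and (\ref{r}) are the exact $k\to0$ asymptotics of both models. With $X=q/H$ and $D=d/d\ln a$, Eq.~(\ref{one}) gives
\begin{equation}\label{exact}
D^2\psi+\big[3-\epsilon-(1+3w)(1-Z)\big]D\psi+\frac{\omega^2}{H^2}\psi=0,
\end{equation}
and $DX=-(1-\epsilon)X$. Fix a large $X_0$ and a small $X_1$.

(i) For $X\ge X_0$, Eq.~(\ref{small}) shows that $\omega/H$ is comparable to $X^2$. The friction coefficient, $D\ln(\omega/H)$ and their derivatives are bounded uniformly for small $k$. By the Liouville--Green error bound \cite{olver}, the vacuum mode and its derivative take their WKB form, with $|\psi|^2=2\pi/(3a^3Z\omega)$, up to a uniform relative error $O(X_0^{-2})$.

(ii) On $X_1\le X\le X_0$, the coefficients of Eq.~(\ref{exact}) converge uniformly as $k\to0$ to those of Eq.~(\ref{univ}) with $\epsilon=\epsilon_0$. By continuous dependence, the solution approaches the mode (\ref{mode}), up to a phase and $O(X_0^{-2})$ multiples of that mode and its conjugate. In particular, $D\psi=O(X_1^2)\psi$ at $X_1$.

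(iii) For $X\le X_1$, at any time before dark energy dominates, we have $Z\simeq1$ and $\omega^2=O(q^2)$. Since $H$ decreases, $\int a\,dt\le a/H$. Integrating $d(a^3Z\dot\psi)/dt=-a^3Z\omega^2\psi$ then gives $D\psi=O(X^2)\sup|\psi|$. Thus $\psi$ changes by a fraction $O(X_1^2)$ in this whole period, which includes the exit from inflation.

Taking $k\to0$, and then $X_0\to\infty$ and $X_1\to0$, proves the claim for $\psi$. The tensor mode is treated in the same way, with error $O(X_0^{-1})$ in step (i). At finite $k$ the small parameter is $\xi$ in model I, and the slow-roll parameter $\epsilon_k$ in model II.

Both spectra are proportional to $H_k^2$, so their tilts are equal. In model I, $H_k\propto k^{-\epsilon_0/(1-\epsilon_0)}$. In model II, $F\propto a^{-2\gamma}$ gives $y_k\simeq\gamma\mathcal N$, where $\mathcal N$ is the number of e-folds that remain. Hence
\begin{equation}\label{tilt}
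n_s-1=n_T=
\begin{cases}
-\dfrac{2\gamma}{m-\gamma}&\text{(I)},\\[3mm]
-\dfrac{2\gamma}{y_k}\simeq-\dfrac{2}{\mathcal N}&\text{(II)},
\end{cases}
\end{equation}
where the second line holds to leading order in slow roll. These results differ from the single-field formulas $r=16\epsilon$ and $n_s-1=-2\epsilon-D\ln\epsilon$. Those formulas therefore cannot be inferred from an entropic background alone.

\subsection*{Comparison with observations}

At $k_*=0.05\,{\rm Mpc}^{-1}=2.6\times10^{-59}$, Planck finds $\mathcal P_\psi=2.1\times10^{-9}$ and $n_s=0.9649\pm0.0042$ \cite{planck}. Adding ACT and baryon acoustic oscillation data gives $n_s=0.974\pm0.003$ \cite{act}. The tensor bound is $r<0.036$ \cite{bk}.

Take $w=1/3$, and suppose that the fluid turns into the thermal radiation after inflation. Such a conversion conserves $\psi$ outside the horizon when the perturbations are adiabatic \cite{wmll}. Then $8\pi\rho a^4/3\simeq0.4\,\Omega_rH_0^2$, where $\Omega_r=9.2\times10^{-5}$ and the factor $0.4$ accounts for the change in the number of relativistic species. The pivot scale crosses the horizon when
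\begin{equation}\label{pivot}
\frac{F(H_*)}{H_*^4}=\frac{0.4\,\Omega_rH_0^2}{k_*^4}\simeq1.1\times10^{108}.
\end{equation}

In model II, choose $\kappa=1$. Since $|\Gamma(5/4+i)|^2\simeq0.294$, Eq.~(\ref{r}) gives $r\simeq0.019$. The observed amplitude and $\mathcal P_T=16H_*^2/\pi$ give $H_*\simeq2.8\times10^{-6}$. Equation~(\ref{pivot}) becomes $\sinh y_*/y_*\simeq2.9\times10^{48}$, whence $y_*\simeq117$ and
\begin{equation}
M\simeq1.2\times10^{-8},\qquad n_s\simeq0.966,\qquad r\simeq0.02 .
\end{equation}
No parameter was adjusted to the tilt. We estimate its next slow-roll correction as $2\pi\kappa\epsilon_*^2\approx0.002$. The leading value agrees with Planck, and lies between two and three standard deviations below the ACT combination. The curvature at horizon crossing is small in this example, but the fluid density is far above the Planck density, as in Ref.~\cite{evv}.

Model I can avoid this, because the Jeans amplification allows a low $H_*$. For $w=1/3$ its tilt is $n_s=1-4/(m-2)$, so the two central values above correspond to $m\simeq116$ and $m\simeq156$. Choose $m=130$ and $\eta=22$. Equations~(\ref{PT}), (\ref{r}) and (\ref{pivot}) give
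\begin{align}
&n_s\simeq0.969,\quad r\simeq8\times10^{-60},\quad H_*\simeq6\times10^{-35},\nonumber\\
&M\simeq4\times10^{-35},\quad \rho_*\simeq2\times10^{-30},\quad \xi\simeq10^{-40}.
\end{align}
Amplification begins at $q/H=\sqrt{48}\,\kappa\simeq150$. Consider the earlier time at which the present Hubble scale, $k\simeq k_*/220$, had $q/H=10^3$. Since $\rho\propto(aH)^{-65/16}$, the density was then
\begin{equation}
\rho\simeq(2.2\times10^5)^{65/16}\rho_*\sim10^{-8}.
\end{equation}
Every observable mode can therefore be placed in its adiabatic vacuum at a sub-Planckian density. Inflation ends at $\rho^{1/4}\simeq50$ GeV, well before nucleosynthesis.

\section{Summary and Concluding Remarks}

With a fluid of constant $w\ge0$ and a final de Sitter state, the R\'{e}nyi entropy alone cannot end an accelerated phase. After a short-distance correction, the single value (\ref{delta}) of $\delta$ serves for a history that runs from inflation, through the radiation and matter eras, to the present acceleration. The action (\ref{action}) realizes this history without ghosts or gradient instabilities, and with the Jeans rate bounded by Eq.~(\ref{bound2}). It also identifies the origin of the scalar perturbation. This is the sound wave of the fluid, whose Lagrangian takes the universal form (\ref{univ}) at high density. The spectra (\ref{PT})--(\ref{tilt}) satisfy $n_T=n_s-1$, which replaces the single-field relation $n_T=-r/8$.

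These results have three main limits. First, thermodynamics fixes only the flat background. The corrections $U$, the preferred foliation and the function $\beta$ are choices, and the spectra depend on them. The initial singularity is not removed, and $S_U$ is unbounded below as $A\to0$.

Second, the fluid must be perfect and in its vacuum state while the spectrum is generated. A zero-temperature superfluid, with $p\propto(-\partial_\mu\theta\,\partial^\mu\theta)^2$ for $w=1/3$, is described by Eq.~(\ref{fluid}). A thermal plasma would not qualify, because its viscosity is not negligible at these densities. We have assumed the later thermalization and have not modelled it.

Third, the analysis is linear. We have not computed the bispectrum or the strong-coupling scale, and either may restrict large values of $\kappa$.

\end{document}
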